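\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\const{\operatorname{const}}
\newcommand\Res{\operatorname{Res}}
\newcommand\supp{\operatorname{supp}}
\newcommand\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Bochner-type theorem for symmetric functions]{A Bochner-type theorem for orthogonal bases in the algebra of symmetric functions}
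\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the orthogonal bases of the algebra of symmetric functions that are triangular with respect to the Macdonald functions and satisfy a three-term recurrence on the Young graph with coefficients of subexponential growth. The Macdonald parameters are assumed multiplicatively independent. No difference equation is assumed, and nothing about the form of the coefficients. Up to automorphisms of the algebra, these bases form a six-parameter family of lifted Koornwinder functions and their limits, together with a Gaussian family. In particular, the only ones that can be orthogonal on a compact space are Olshanski's big $q$-Jacobi symmetric functions and two limit cases of them.
\end{abstract}

\maketitle

\section{Introduction}

Olshanski \cite{O1}, \cite{O2} found that the big $q$-Jacobi polynomials have an analogue in the real algebra $\Sym$ of symmetric functions. It is an inhomogeneous basis, orthogonal with respect to a probability measure on a compact space of point configurations. He pointed out that an orthogonal basis with prescribed leading terms is an exceptional object, because the Gram--Schmidt process does not produce it. Cuenca and Olshanski \cite{CO} found further examples and left open which families of orthogonal polynomials have such analogues. The present paper addresses the converse problem: we start from general properties of a basis and determine all bases that have them.

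\subsection{Four properties of a basis}

Fix $q,t\in(0,1)$ such that $\log q/\log t$ is irrational. Let $P_\la$ be the Macdonald symmetric functions with these parameters and $p_k$ the power sums. Given a basis $\{\Phi_\la\}$ of $\Sym$ with $\Phi_\varnothing=1$, let $\E(f)$ be the coefficient of $\Phi_\varnothing$ in $f$, and put $\Vert f\Vert^2=\E(f^2)$.

\begin{definition}
A basis $\{\Phi_\la\}$ indexed by partitions is a \emph{tempered orthogonal basis} if it has the following properties.

(O) \emph{Orthogonality}: $\E(\Phi_\la\Phi_\mu)=0$ for $\la\ne\mu$, and $\E(\Phi_\la^2)>0$.

(T) \emph{Triangularity}: $\Phi_\la-P_\la$ is a linear combination of the $P_\mu$ with $\mu\subsetneq\la$.

(R) \emph{Three-term recurrence}: $p_1\Phi_\la$ is a linear combination of $\Phi_\la$ and of the $\Phi_\mu$ such that $\mu$ is obtained from $\la$ by adding or removing one box.

(G) \emph{Growth}: $\Vert p_1\Phi_\la\Vert\le e^{o(|\la|)}\Vert\Phi_\la\Vert$ as $|\la|\to\infty$.

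Two bases $\{\Phi_\la\}$ and $\{\Phi'_\la\}$ are \emph{equivalent} if an automorphism of the algebra takes $\Phi_\la$ to $\Phi'_\la$ for every $\la$.
\end{definition}

For instance, a \emph{shift} $p_k\mapsto p_k+\const_k$ preserves all four properties. Triangularity and orthogonality are among the general properties singled out in \cite[\S1.2]{CO}. Property (G) is automatic in the setting of \cite{O1}, where $p_1$ is a continuous function on a compact space.

\subsection{Example: the Gaussian bases}\label{sect1.2}

Let $\ph>0$ and $s_k=\ph^k k(1-q^k)/(1-t^k)$. Put
$$
\Phi_\la=\exp\Big(-\frac12\sum_k s_k\frac{\partial^2}{\partial p_k^2}\Big)P_\la.
$$
These are the Wick-ordered Macdonald functions. They are orthogonal when the $p_k$ are independent centred Gaussian variables with variances $s_k$. In this basis multiplication by $p_1$ becomes $p_1+s_1\partial/\partial p_1$, and the Pieri rules \cite[VI.6]{M} give (T), (R) and (G).

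\subsection{Results}

\begin{theorem}\label{thm1}
Every tempered orthogonal basis is equivalent either to a Gaussian basis or to one of the Koornwinder bases of \S\ref{sect5}. The equivalence classes of the second kind are in bijection with the triples $(\om,W,\kappa)$ in which

$\bullet$ $\om$ is a negative number,

$\bullet$ $W$ is a real polynomial of degree at most $4$, such that $W(x+\om/x)>0$ for all $x=q^mt^{-n}$ with $m,n=0,1,2,\dots$,

$\bullet$ $\kappa$ is a square root of $W(2\zeta)$, where $\zeta:=\mathrm i\sqrt{|\om|}$.
\end{theorem}

The recurrence coefficients are given by \eqref{eq4.1} and \eqref{eq4.2}. For $\deg W=4$ the basis is equivalent over $\C$, after rescaling, to Rains's lifted Koornwinder functions \cite{R}. Their orthogonality was known in the formal sense, and the theorem exhibits a six-parameter domain on which it is positive definite.

The theorem has no counterpart in one variable, where the recurrence coefficients are arbitrary. The same freedom remains in $N$ variables for $t=q$, thanks to the determinantal construction \cite[\S1.2]{O1}. The rigidity comes from the Macdonald deformation.

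\subsection{Connection with big $q$-Jacobi functions}

\begin{corollary}\label{cor1}
For a tempered orthogonal basis, multiplication by $p_1$ is bounded if and only if the basis is of the second kind and $\deg W\le2$. The triples in which $W$ is quadratic with nonreal roots correspond exactly to the big $q$-Jacobi symmetric functions of \cite{O2}. The two remaining cases, a double real root and a constant $W$, are their limits.
\end{corollary}

Thus (O), (T), (R) and compactness of the underlying space already force Olshanski's family or its boundary.

\subsection{Earlier work}

The papers \cite{R}, \cite{O1}, \cite{CO}, \cite{O2} construct examples. We know of no earlier classification of orthogonal bases with Macdonald leading terms. The theorems of Bochner \cite{B} and Leonard \cite{L} characterize hypergeometric polynomials in one variable by assuming a second eigenvalue problem. Here no such assumption is made. The closest result in spirit is Okounkov's characterization of the interpolation Macdonald polynomials by the extra vanishing property \cite{Ok1}.

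The existence part of Theorem \ref{thm1} rests on results of Okounkov \cite{Ok2}, Rains \cite{R}, van Diejen \cite{vD} and Sahi \cite{S2} about Koornwinder polynomials \cite{Ko}. They are stated in \S\ref{sect5}. The idea of classifying commuting operators through functional equations goes back to Ochiai, Oshima and Sekiguchi \cite{OOS}. The functions $\psi_\la$ below are familiar from the Fock representation of the Ding--Iohara algebra \cite{FT}.

\subsection{Plan of the proof}

In \S\ref{sect2} we show that the recurrence coefficients are linear functionals of a rational function $\psi_\la$. In \S\ref{sect3} we prove that orthogonality forces the off-diagonal functionals to be point evaluations. In \S\ref{sect4} a functional equation then gives the coefficients for all diagrams with a long first row. Bases with these coefficients are constructed in \S\ref{sect5}, and in \S\ref{sect6} we show that the coefficients determine the basis.

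\section{The recurrence coefficients as linear functionals}\label{sect2}

\subsection{Notation}

The letters $a,c,d$ denote boxes. The \emph{content} of $c=(i,j)$ is $x_c=q^{j-1}t^{1-i}$. Distinct boxes have distinct contents. We write $c^\to$, $c^\gets$, $c^\downarrow$ for the right, left and lower neighbours of $c$. Two boxes are \emph{incomparable} if one is strictly north-east of the other. For a diagram $\la$, let $x_i=q^{\la_i}t^{1-i}$ and $y_j=q^{j-1}t^{-\la'_j}$ be the contents of the first vacant boxes in row $i$ and in column $j$. Set
\begin{equation}\label{eq2.1}
v(z)=\frac{1-tz}{1-z},\qquad \bar v(z)=\frac{1-qz/t}{1-qz}=t^{-1}v\Big(\frac1{qz}\Big),
\end{equation}
$$
\rho_y(z)=v(z/y)\bar v(z/y)=\frac{(z-y/t)(z-ty/q)}{(z-y)(z-y/q)},\qquad
\si_y(z)=\frac{(z-qy)(z-ty/q)}{(z-y)(z-ty)}.
$$
We attach $\rho$ to rows and $\si$ to columns. Let $\theta$ stand for either of them, and put $y^-=y/q$ or $y^-=ty$ accordingly. Then
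\begin{equation}\label{eq2.2}
\theta_y(z)=1+C_\theta\Big(\frac y{y-z}-\frac{y^-}{y^--z}\Big),
\end{equation}
where the constants $C:=C_\rho=\frac{(1-t)(t-q)}{t(1-q)}$ and $C_\si=\frac{(1-q)(t-q)}{q(1-t)}$ are nonzero. Moreover,
\begin{equation}\label{eq2.3}
1+\frac{\rho_{qy}}{\rho_y}=1+\frac{\si_{y/t}}{\si_y}=\frac{2-\tau}{\rho_y}+\frac\tau{\si_y},\qquad \tau:=\frac{(1-t)(1+q)}{1-qt}\notin\{0,1,2\}.
\end{equation}
The zeros of $\si_y-\tau$ are $y/q$ and $qty$. Define
\begin{equation}\label{eq2.4}
\psi_\la(z)=\prod_{i\ge1}\rho_{x_i}(z)=\frac qt\prod_{j\ge1}\si_{y_j}(z)
=\frac qt\prod_{a\text{ addable}}\frac{z-tx_a/q}{z-x_a}\prod_{d\text{ removable}}\frac{z-qx_d/t}{z-x_d}.
\end{equation}
For an addable box $c$, let $\psi^c_\la=\psi_\la/\rho_{x_c}$. This is the first product with the row of $c$ omitted.

Let $\mathcal R$ be the space of rational functions $F$ such that $F(\infty)=(q/t)F(0)$ and all poles of $F$ are simple and lie at contents. We identify such a pole with its box. For a function $n$ on boxes put
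$$
[n,F]=\sum_dn(d)r_d(F),\qquad r_d(F)=C^{-1}\lim_{z\to x_d}(1-z/x_d)F(z).
$$
A function of the content is regarded as a function on boxes. Partial fractions give
\begin{equation}\label{eq2.5}
F(z)=[K(z,\cdot),F],\qquad K(z,y):=C\Big(\frac y{y-z}+\frac q{t-q}\Big).
\end{equation}

\subsection{Multiplication operators}\label{sect2.2}

Put $|\la\rangle=P_\la/P_\la(1,t,t^2,\dots)$. The Pieri rule \cite[VI.6]{M} reads
$$
e_k|\la\rangle=t^{k(k-1)/2}\sum_{|J|=k}\ \prod_{i\in J,\,j\notin J}v(x_i/x_j)\ \Big|\la+\sum_{i\in J}\eps_i\Big\rangle,
$$
where $\eps_i$ adds a box to row $i$. The coefficient is positive if the result is a partition, and zero otherwise. For an addable box $c$ in row $i$ let
$$
V^+(\la;c)=\prod_{j\ne i}v(x_i/x_j),\qquad V^-(\la;c)=\prod_{j\ne i}\bar v(x_i/x_j).
$$
Their product is $\psi^c_\la(x_c)>0$.

Let $A$ be the linear map $P_\la\mapsto\Phi_\la$. Put $E_k=A^{-1}e_kA$, $G_k=A^{-1}P_{(k)}A$ and $M=E_1$. Matrix entries $X_{\mu\la}$ always refer to the basis $|\la\rangle$. By (R), the entries of $M$ are
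$$
M_{\la+c,\la}=V^+(\la;c),\qquad M_{\la\la}=b(\la),\qquad M_{\la,\la+c}=w(\la;c)V^-(\la;c).
$$
This defines the \emph{recurrence coefficients} $b$ and $w$.

By (O), the commuting operators $E_k$, $G_k$ are \emph{symmetric}: $h_\mu X_{\mu\la}=h_\la X_{\la\mu}$, where $h_\la=\Vert A|\la\rangle\Vert^2$. In particular $h_{\la+c}/h_\la=wV^-/V^+$, so $w>0$. We also have
\begin{equation}\label{eq2.6}
\frac{\Vert p_1\Phi_\la\Vert^2}{\Vert\Phi_\la\Vert^2}=b(\la)^2+\sum w(\nu;c)\psi^c_\nu(x_c),
\end{equation}
where the sum is over the edges $(\nu,\nu+c)$ of the Young graph incident to $\la$.

By (T) and the Pieri rule, $(E_k)_{\mu\la}\ne0$ implies $\mu_i\le\la_i+1$ for all $i$. By symmetry it implies $|\mu_i-\la_i|\le1$. We call operators with this property \emph{row-local}. Likewise $G_k$ is \emph{column-local}: its nonzero entries have $|\mu'_j-\la'_j|\le1$ for all $j$.

\subsection{Consequences of triangularity}

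\begin{proposition}\label{prop2.1}
Assume {\rm(T)} and {\rm(R)}. There are a function $\al$ on boxes and linear functionals
$$
\ell_c(F)=[m_c,F]-\al(c)^2F(x_c)+\gamma^+_cF(qx_c)+\gamma^-_cF(x_c/q)
$$
with the following properties.

{\rm(i)} $b(\la)=-[\al,\psi_\la]$ and $w(\la;c)=\ell_c(\psi^c_\la)$.

{\rm(ii)} For incomparable $c$ and $d$,
$$
m_c(d)-m_d(c)=\al(c)\al(d)\big(\rho_{x_d}(x_c)-\rho_{x_c}(x_d)\big).
$$

{\rm(iii)} Apart from the Pieri coefficients of $e_2$, the only off-diagonal entries $(E_2)_{\mu\nu}$ with $|\mu|\ge|\nu|$ are
$$
(E_2)_{\la+a,\la}=-[\al,\psi^a_\la]\,V^+(\la;a),\qquad
(E_2)_{\la+a,\la+c}=\ell_c(\psi_\la^c/\rho_{x_a})\,V^+(\la;a)V^-(\la;c).
$$
\end{proposition}

\begin{proof}
(a) Write $A=1+A_1+A_2+\dots$, where $A_k$ removes $k$ boxes. Write $M=p_1+B+D$, where $B$ is diagonal and $D$ removes one box. The relation $p_1A=AM$ gives
\begin{equation}\label{eq2.7}
p_1A_1-A_1p_1=B,\qquad p_1A_2-A_2p_1=A_1B+D.
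\end{equation}
For $c$ and $d$ in different rows $i$ and $k$, define $\al,\beta,\gamma$ by
\begin{gather*}
(A_1)_{\la,\la+c}=\al\,V^-(\la;c),\qquad
(A_2)_{\la,\la+c+d}=\beta\prod_{j\ne i,k}\bar v(x_i/x_j)\bar v(x_k/x_j),\\
(A_2)_{\la,\la+c+c^\to}=\gamma\,V^-(\la;c)V^-(\la+c;c^\to).
\end{gather*}
Let $S$ be the set of removed boxes and let $a\notin S$ be addable to $\la$. The right-hand sides of \eqref{eq2.7} have no entry from $\la+S$ to $\la+a$. By \eqref{eq2.1}, this says that $\al,\beta,\gamma$ do not change when $\la$ is replaced by $\la+a$. So they depend on $S$ only, and we write $\al(c)$, $\beta(c,d)=\beta(d,c)$ and $\gamma(c)$.

(b) The diagonal of the first relation in \eqref{eq2.7} is $b(\la)=-[\al,\psi_\la]$. In the second relation take the entry from $\la+c$ to $\la$ and divide it by $V^-(\la;c)$. With $F=\psi^c_\la$ and $x=x_c$, the left-hand side gives
$$
-t\sum_d\beta(c,d)r_d(F)-\gamma(c)F(qx)+\gamma(c^\gets)F(x/q),
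$$
the last term being absent in the first column. The operator $-A_1B$ gives
$$
\al(c)[\al,F\rho_{qx}]=\al(c)\Big(\sum_d\al(d)\rho_{x_d}(x)r_d(F)+\al(c^\to)F(qx)-\al(c)F(x)\Big).
$$
This proves (i) and (ii) with $m_c(d)=\al(c)\al(d)\rho_{x_d}(x_c)-t\beta(c,d)$. We set $\beta=0$ on pairs that never occur.

(c) Fix a row $i$. Define $p_1^\circ$, $A_1^\circ$, $A_2^\circ$ on the sequences $(\la_j)_{j\ne i}$ by the same formulas, with the index $i$ omitted from all products. On the diagrams with $\la_i=n$ choose a nonvanishing function $\Gamma_n$ such that $\Gamma_n(\la)/\Gamma_n(\la+\eps_j)=\bar v(x_j/x_i)$ for $j\ne i$. By \eqref{eq2.1} we can normalize so that $\Gamma_{n+1}(\la+\eps_i)/\Gamma_n(\la)=\prod_{j\ne i}v(x_i/x_j)$.

The block of $A_k$ on $\{\la_i=n\}$ is then $\Gamma_nA_k^\circ\Gamma_n^{-1}$. Again by \eqref{eq2.1}, the block of $e_2$ from $\{\la_i=n\}$ to $\{\la_i=n+1\}$ is $\Gamma_{n+1}p_1^\circ\Gamma_n^{-1}$. Since $A$ never lengthens a row, the corresponding block of $E_2$ is $\Gamma_{n+1}(A^\circ)^{-1}p_1^\circ A^\circ\Gamma_n^{-1}$ in its three top degrees. Steps (a) and (b) compute these three components, with the factor $\rho_{x_i}$ omitted from $\psi_\la$. This proves (iii).
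\end{proof}

The functional $\ell_c$ is defined on the $F\in\mathcal R$ without poles in the row of $c$. By \eqref{eq2.5} we can write it as $\ell_c=[n_c,\cdot\,]$.

\subsection{A consequence of orthogonality}

\begin{proposition}\label{prop2.2}
Assume also {\rm(O)}. Let $a\ne c$ be addable to $\la$ and let $y=x_c$. Let $(a',\theta)$ be $(a^\to,\rho)$ or $(a^\downarrow,\si)$, and suppose that $a'$ is addable to $\la+a$. Then
\begin{equation}\label{eq2.8}
\ell_a(\psi^a_\la/\theta_y)\;w(\la+a;a')=\ell_{a'}(\psi^{a'}_{\la+a}/\theta_y)\;w(\la+c;a).
\end{equation}
\end{proposition}

\begin{proof}
Computing $h_{\la+a+c}/h_\la$ in two ways gives
\begin{equation}\label{eq2.9}
\frac{w(\la+a;c)}{w(\la;c)}=\frac{w(\la+c;a)}{w(\la;a)}.
\end{equation}
The symmetry of $E_2$ and Proposition \ref{prop2.1}(iii) give
\begin{equation}\label{eq2.10}
\frac{\ell_c(\psi^c_\la/\theta_{x_a})}{w(\la;c)}=\frac{\ell_a(\psi^a_\la/\theta_{x_c})}{w(\la;a)}
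\end{equation}
for $\theta=\rho$. By \eqref{eq2.3} and \eqref{eq2.9} this holds for $\theta=\si$ too. Now $\psi^c_\la/\theta_{x_a}=\psi^c_{\la+a}/\theta_{x_{a'}}$. Write \eqref{eq2.10} for $(\la;a,c)$ and for $(\la+a;a',c)$, eliminate the common value of $\ell_c$, and use \eqref{eq2.9}.
\end{proof}

\section{The functionals are point evaluations}\label{sect3}

In this section and the next, $\{\Phi_\la\}$ is a tempered orthogonal basis. A statement holds for \emph{far} boxes of a row or column if it holds for all but finitely many of them.

\subsection{Functionals along a row or a column}

Let $\ell=[n,\cdot\,]$. Let $y$ run through the contents of a row ($\theta=\rho$) or of a column ($\theta=\si$), and write $n(y)$ for the value of $n$ at the box with content $y$. By \eqref{eq2.2},
\begin{equation}\label{eq3.1}
\begin{gathered}
\ell(F\theta_y)=\ell(F)+C_\theta\big(L_F(y)-L_F(y^-)\big),\\
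L_F(y):=C^{-1}n(y)F(y)+\sum_dn(d)r_d(F)\frac y{y-x_d}.
\end{gathered}
\end{equation}

By a \emph{distribution} we mean a finite linear combination of values and derivatives at points of the Riemann sphere. We apply it only to functions $H$ with $H(0)=H(\infty)$, so the evaluations $\delta_0$ and $\delta_\infty$ are identified. A distribution that annihilates $\theta_y$ for infinitely many $y$ is zero. To see this, use \eqref{eq2.2} and look at the extreme poles in $y$ and at the behaviour as $y\to0,\infty$.

Let $\hat n$ be a rational function, and make $L_F$ rational by putting $\hat n(y)$ in place of $n(y)$ in its first term. Let $H$ be a product of factors $\theta_y$ at whose poles $n$ agrees with $\hat n$. The residue theorem gives
$$
\ell(FH)=\m_F(H):=\ell(F)H(\infty)+\sum\Res\,L_F(z)H(z)\frac{dz}z,
$$
where the sum is over $0$, $\infty$ and the poles of $L_F$. Thus $\m_F$ is a distribution, and its support in $\C^*$ is the set of poles of $L_F$. We have $\m_F=\ph\delta_\xi$ if and only if $\ell(F)=\ph$ and $L_F(z)=\ph z/(z-\xi)+\const$.

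Put $\varrho_\xi(\hat n)=C^{-1}\Res_\xi\hat n\,dz/z$ for $\xi\ne0$, and $\varrho_0(\hat n)=C^{-1}(\hat n(0)-\frac qt\hat n(\infty))$. For $\xi\le0$, the functional $\varrho_\xi$ equals $1$ on $K(\xi,\cdot)$ and vanishes on $K(z,\cdot)$ for all $z>0$.

\begin{lemma}\label{lem3.1}
Let $\xi\le0$, and let $\mathcal F\subset\mathcal R$ be a set of pairwise nonproportional functions whose zeros are simple and positive. Suppose that for each $F\in\mathcal F$ we have $\ell(F\theta_y)=\ph_F\theta_y(\xi)$ for all $y$ from some box on. If $|\mathcal F|=1$, suppose also that $\ph_F=\ell(F)$.

Then $\ph_F=\ell(F)=\ph F(\xi)$ with $\ph$ independent of $F$. At the poles of all these $F$ and $F\theta_y$, the function $n$ agrees with a function
$$
\hat n=\ph K(\xi,\cdot)+\sum_z\const_zK(z,\cdot),
$$
where $z$ runs through the common zeros of $\mathcal F$. Moreover, $\m_F=\ph_F\delta_\xi$.
\end{lemma}

\begin{proof}
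By \eqref{eq3.1}, at the $m$th box of the line
$$
L_F(y)=\ph_F\frac y{y-\xi}+m\,\frac{\ph_F-\ell(F)}{C_\theta}+\const.
$$
Solve this for $n(y)$. Since $m$ is not a rational function of $y$, the function $(\ph_F-\ell(F))/F$ is independent of $F$, and so it vanishes. Hence $n(y)$ is a rational function $\hat n$, and $\m_F=\ph_F\delta_\xi$. The residue of $L_F$ at $\xi$, or the equality $L_F(0)=L_F(\infty)$ if $\xi=0$, gives $\ph_F=\varrho_\xi(\hat n)F(\xi)$.

Subtracting $\varrho_\xi(\hat n)K(\xi,\cdot)$ from $n$, we may assume that $\ell(F)=0$ and that every $L_F$ is constant. Then $\hat n$ agrees with $n$ at the poles of $F$, its own poles are simple and lie at zeros of $F$, and $\hat n(0)=\frac qt\hat n(\infty)$. Such a function has the stated form.
\end{proof}

\subsection{Rationality}

Fix $a=(1,j)$ with $j\ge6$. If $\la_1=j-1$ and $\la_2\ge2$, then
$$
\psi^a_\la=F\si_{y_1}\si_{y_2},\qquad F(z)=\psi_\nu(tz/q^2),
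$$
where $\nu$ is the part of $\la$ in the rows $\ge2$ and the columns $\ge3$. We call such an $F$ a \emph{background} for $a$. It is \emph{full} if $\la_2=\la_1$. In that case $a'=a^\downarrow$ is addable to $\la+a$, and $\psi^{a'}_{\la+a}=F'\si_{y_1}\si_{y_2}$, where the prime on a function denotes multiplication by $\rho_{qx_a}/\rho_{x_a/t}$. Relation \eqref{eq2.8} becomes
\begin{equation}\label{eq3.2}
\ell_a(G)\,\ell_{a'}(G'\si_y)=\ell_{a'}(G')\,\ell_a(G\si_{y/t}),
\end{equation}
where $(G,y)$ is $(F\si_{y_2},y_1)$ or $(F\si_{y_1},y_2)$. The second factor on each side is a value of $w$. So $\ell_a(G)$ and $\ell_{a'}(G')$ vanish simultaneously. Call $G$ \emph{good} if they are nonzero.

\begin{lemma}\label{lem3.2}
On the far boxes of the first two columns, $n_a$ agrees with a single rational function $\hat n_a$.
\end{lemma}

\begin{proof}
(a) \emph{For every full $F$, with at most one exception, $F\si_{y_2}$ is good for infinitely many $y_2$.}

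Suppose that $F$ and $\wt F$ are two exceptions. Apply Lemma \ref{lem3.1} to the second column, with $\ph_F=\ph_{\wt F}=0$. It gives $\hat n$ such that $\m_F=\m_{\wt F}=0$. Put $\epsilon=n_a-\hat n$ on the far boxes of the first column. For $H=1$, and for $H=\si_{y_2}$ with $y_2$ far, we get
$$
\ell_a(F\si_{y_1}H)=\frac{C_\si}C\big(\epsilon(y_1)(FH)(y_1)-\epsilon(ty_1)(FH)(ty_1)\big).
$$
Similar formulas hold for $\wt F$ and for $a'$. Since $w\ne0$, the numbers $\epsilon(y_1)$ and $\epsilon(ty_1)$ are not both zero. For far $y_1$ we have $F(y_1)/F(ty_1)\ne\wt F(y_1)/\wt F(ty_1)$, so one of $F\si_{y_1}$ and $\wt F\si_{y_1}$ is good.

Take it as $G$ in \eqref{eq3.2}. Both sides are rational in $y=y_2$, of bounded degree, and they agree at arbitrarily many points when $y_1$ is far. So they coincide. The left side is regular at $y=t^2y_1$, while the right side has a pole there unless $\epsilon(ty_1)=0$. Hence $\epsilon$ vanishes on all far boxes, which is a contradiction.

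(b) Let $G=F\si_{y_2}$ be good, and let $L'$ denote the function \eqref{eq3.1} for $\ell_{a'}$. By \eqref{eq3.1} and \eqref{eq3.2}, for far $y$ in the first column,
\begin{equation}\label{eq3.3}
\frac{L_G(y/t)}{\ell_a(G)}-\frac{L'_{G'}(y)}{\ell_{a'}(G')}=\const.
\end{equation}
Two good functions $G\ne\wt G$ give a linear system for $n_a(y/t)$ and $n_{a'}(y)$ with coefficients rational in $y$. Its determinant is not identically zero, because $G/\wt G$ is not a monomial. So $n_a$ and $n_{a'}$ agree with rational functions $\hat n_a$ and $\hat n_{a'}$ on the far boxes of the first column. For every good $G=F\si_{y_2}$, relation \eqref{eq3.3} is now an identity of rational functions.

(c) Let $G=F\si_{y_2}$ be good, and let $d$ be a removable box of $\la$ lying far in column $2$ or $3$. If $n_a(d)\ne\hat n_a(x_d)$, then $L_G$ has a pole at $x_d$, and by \eqref{eq3.3} $L'_{G'}$ has a pole at $tx_d$. But $tx_d$ is a pole of neither $G'$ nor $\hat n_{a'}$. Therefore $n_a(d)=\hat n_a(x_d)$.

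A far box $d$ of column $3$ is removable for at least two full backgrounds. By (a), a good $G$ of this kind exists. So $n_a=\hat n_a$ on the far boxes of column $3$.

Finally, let $d$ be far in column $2$ and suppose that $n_a(d)\ne\hat n_a(x_d)$. Take $y_2=x_d/t$, and let $\nu$ run through the hooks with first row $j-3$. Then $G=G_0\si_{y_3}$ with $G_0$ fixed, and none of these $G$ is good. So the rational function $y\mapsto\m_{G_0}(\si_y)$ vanishes at all far boxes of column $3$ down to the row of $d$. Its degree is bounded independently of $d$, and it is nonzero because $x_d\in\supp\m_{G_0}$. This is impossible for far $d$.
\end{proof}

\subsection{The support is one point}

For every background $F$ we now have a distribution $\m_F$, built from $\ell_a$ and $\hat n_a$, such that $w(\la;a)=\m_F(\si_{y_1}\si_{y_2})$ for far $y_1,y_2$. It is nonzero. It involves no derivative at $\infty$, since otherwise $w$ would grow exponentially with $\la'_1$, contrary to (G) and \eqref{eq2.6}.

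\begin{lemma}\label{lem3.3}
There is a number $\om\le0$ such that $\m_F=\ph_F\delta_{\om/x_a}$ for all $a=(1,j)$ with $j\ge6$ and all backgrounds $F$ for $a$.
\end{lemma}

\begin{proof}
(a) Let $\m$ and $\wt\m$ be the distributions attached to the same $F$ for $a$ and for $a^\to$. By \eqref{eq2.8}, identically in $y$ and $y_2$,
\begin{equation}\label{eq3.4}
\m(\si_{y_2}\si_y/\rho_y)\;\wt\m(\si_{y_2}\si_y)=\wt\m(\si_{y_2}\si_y/\rho_y)\;\m(\si_{y_2}\si_{y/t}).
\end{equation}
If $\m$ is a multiple of $\delta_\xi$, this says that $(\rho_y-\rho_y(\xi/q))\,\wt\m=0$ for generic $y$. So $\wt\m$ is a multiple of $\delta_{\xi/q}$. The converse is proved in the same way.

(b) We show that one of $\m$, $\wt\m$ is a multiple of a point evaluation. Take $y_2$ generic. Put $u(y)=\m(\si_{y_2}\si_y)$ and $\eta=\m(\si_{y_2})$, and define $\wt u,\wt\eta$ likewise. By \eqref{eq2.3}, relation \eqref{eq3.4} is equivalent to
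\begin{equation}\label{eq3.5}
(u(y)-\tau\eta)\,\wt u(y)=(\wt u(y/t)-\tau\wt\eta)\,u(y/t).
\end{equation}
If neither support meets $\C^*$, then $u$ and $\wt u$ are polynomials in $1/y$. The leading terms of \eqref{eq3.5} show that one of them is constant, and the corresponding distribution is a multiple of $\delta_0$.

Otherwise choose $z_0\in\C^*$ in one of the supports so that no point $t^mz_0$ with $m\ge1$ is in either support. A support point $z$ produces poles only at $y=z$ and $y=z/t$. So the left side of \eqref{eq3.5} is regular at $y=tz_0$, which means that $(\wt u-\tau\wt\eta)u$ is regular at $z_0$.

Suppose that $z_0\in\supp\m$. Then $u$ has a pole at $z_0$, so $\wt u(z_0)=\tau\wt\eta$. As $y_2$ is generic, $(\si_{z_0}-\tau)\wt\m=0$. Thus $\wt\m$ is a combination of evaluations at $z_0/q$ and $qtz_0$, and these points are not in $z_0t^{\mathbb Z}$. Let $z_1=z_0t^{-m}\in\supp\m$ with $m$ maximal. At $y=z_1/t$ the right side of \eqref{eq3.5} is regular and $u$ has a pole. So $\wt u(z_1/t)=0$, whence $\supp\wt\m\subset\{z_1/q,\,qz_1/t\}$. Since $q$ and $t$ are multiplicatively independent and $m\ge0$, this set does not contain $qtz_0$. Hence $\wt\m$ is a multiple of $\delta_{z_0/q}$.

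Suppose that $z_0$ lies in $\supp\wt\m$ only, and define $z_1$ using $\wt\m$. The same reasoning gives $u(z_0)=0$ and $u(z_1/t)=\tau\eta$. So $\m$ is a combination of evaluations at points of $\{qz_0,tz_0/q\}\cap\{qz_1,z_1/(qt)\}$, that is, a multiple of $\delta_{qz_0}$.

(c) By (a) and (b), $\m_F=\ph_F\delta_\xi$ with $\xi=\om_F/x_a$, where $\om_F$ does not depend on $a$. It is real because $w$ is real, and $\ph_F>0$ because $w>0$. Let $\om_F\ne0$ and let $\wt F$ be another background. For far $a$ the point $\xi$ is neither a zero nor a pole of $F$ or $\wt F$. Then $\xi$ is a pole of $\hat n_a$, so it lies in $\supp\m_{\wt F}$. Thus $\om_F=\om$ does not depend on $F$.

(d) Suppose that $\om>0$, and take $a$ far, so that $\xi=\om/x_a$ is large. For every background that is regular and nonzero at $\xi$ we have $\ph_F=\varrho_\xi(\hat n_a)F(\xi)$. So the sign of $F(\xi)$ does not depend on $F$. It is positive for $\nu=\varnothing$.

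Fix a large $m_0$. Since $\log q/\log t$ is irrational, there is an $m_1$ with the following property: for every large $\xi$, some box $d$ in a column $m\in[m_0,m_1]$ has $\xi$ strictly between $x_d$ and $qx_d/t$. Let $\nu$ be the rectangle with corner $d$. In \eqref{eq2.4} the factor of $d$ is negative at $\xi$. The factors of the two addable boxes are positive, since one content is much smaller than $\xi$ and the other is much larger. So $F(\xi)<0$, which is a contradiction.
\end{proof}

\subsection{Extension to the other boxes}

Let $\mathcal B$ be the set of all boxes except $(1,1),\dots,(1,5)$. For $c$ outside the first row let
$$
\mathcal F_c=\{\psi^c_\la/\rho_{x_1}:\ c\text{ is addable to }\la\}.
$$
The zeros coming from the rows above $c$ move when these rows are lengthened. If the rows below $c$ are empty, they contribute a single zero, which disappears when a box is placed in the next row. Hence
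\begin{equation}\label{eq3.6}
\begin{gathered}
\text{$\mathcal F_c$ has no common zero, except for the zero $x_c/q$}\\
\text{when $c$ is in the first column.}
\end{gathered}
\end{equation}
For the same reason, the backgrounds for $a$ have no common zero.

\begin{proposition}\label{prop3.4}
For each $c\in\mathcal B$ there is a number $\ph(c)$ such that $w(\la;c)=\ph(c)\psi^c_\la(\om/x_c)$ whenever $\la_1\ge5$. Moreover, for all $d\in\mathcal B$ incomparable with $c$,
$$
n_c(d)=\ph(c)K(\om/x_c,x_d)+\const_c\,K(x_c/q,x_d).
$$
\end{proposition}

\begin{proof}
(a) Let $a=(1,j)$ with $j\ge6$. By Lemmas \ref{lem3.1}--\ref{lem3.3}, $\hat n_a=\ph(a)K(\om/x_a,\cdot)$ with $\ph(a)>0$. The difference $\epsilon_a=n_a-\hat n_a$ vanishes at the poles of all backgrounds and at the far boxes of the first two columns. It remains to treat the other boxes of these two columns.

We do this for the three boxes $a_r=(1,j+r)$, $r=0,1,2$, simultaneously, by descending induction on the row $i\ge2$. Take $\la$ with the rows $2,\dots,i-1$ of length $3$ and the rows below $i$ empty. Let $F$ be $\psi_\la$ with the rows $1$ and $i$ omitted. By induction, $\epsilon_{a_r}$ vanishes at the poles of $F$, so $\ell_{a_r}(F)=\ph(a_r)F(\om/x_{a_r})\ne0$. Put $D^r_0=0$ and
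$$
D^r_m=\epsilon_{a_r}(i,m)\,F(x_{(i,m)})/\ell_{a_r}(F)\qquad(1\le m\le4).
$$
Then $D^r_3=D^r_4=0$. Relation \eqref{eq2.8} with $\theta=\rho$ and $c=(i,m)$ gives
$$
D^r_{m+1}-D^r_m=D^{r+1}_m-D^{r+1}_{m-1}\qquad(m=1,2,3;\ r=0,1).
$$
Hence $D^{r+1}_2=0$, $D^{r+1}_1=D^r_2$ and $D^r_1=0$ for $r=0,1$, so all $D^r_m$ vanish. Since $F(x_{(i,m)})\ne0$ for $m=1,2$, the induction step is complete. This proves the proposition in the first row.

(b) Let $c$ lie outside the first row. By (a) and \eqref{eq2.10} we have $\ell_c(F\rho_y)=\ell_c(F)\rho_y(\om/x_c)$ for $F\in\mathcal F_c$ and $y=q^{\la_1}$ with $\la_1\ge5$. Apply Lemma \ref{lem3.1} and \eqref{eq3.6}.
\end{proof}

\section{Computation of the recurrence coefficients}\label{sect4}

\begin{proposition}\label{prop4.1}
For all $\la$ with $\la_1$ large enough,
\begin{equation}\label{eq4.1}
b(\la)=-[\al,\psi_\la],\qquad w(\la;c)=\ph(x_c)\,\psi^c_\la(\om/x_c),
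\end{equation}
where $\al$ and $\ph$ are real rational functions. If $\om=0$, both are constant. If $\om<0$, then
\begin{equation}\label{eq4.2}
\ph(x)=\frac{x^4\,W(x+\om/x)}{(x^2-q\om)(x^2-\om)^2(qx^2-\om)},\qquad
\al(x)=\const+\frac{\kappa_0+\kappa_1x}{(1-q)(x^2-\om)},
\end{equation}
where $\deg W\le4$ and the number $\kappa:=\kappa_0+\kappa_1\zeta$ satisfies $\kappa^2=W(2\zeta)$.
\end{proposition}

\begin{proof}
Let $c\in\mathcal B$ and $x=x_c$. By Proposition \ref{prop3.4}, the numbers $m_c(d)$, for $d\in\mathcal B$ incomparable with $c$, are the values at $y=x_d$ of a function
$$
m_c(y)=\ph(c)K(\om/x,y)+\al(c)^2K(x,y)+\const K(qx,y)+\const K(x/q,y).
$$
Put $\Delta(x,y)=(y-x)(y-qx)(y-x/q)$, which is antisymmetric. Then $Q_c(y):=(xy-\om)\Delta(x,y)m_c(y)$ is a polynomial of degree at most $4$. Let $C_1=-C(1-q)^2/q$. The residue of $m_c$ at $y=x$ and Proposition \ref{prop2.1}(ii) give
\begin{gather}
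Q_c(x)=C_1\al(c)^2x^3(x^2-\om),\label{eq4.3}\\
Q_c(y)+Q_d(x)=C_1\al(c)\al(d)\,xy(x+y)(xy-\om),\qquad y=x_d.\label{eq4.4}
\end{gather}

(a) Let $c$ run through the first row and $d$ through the first column of $\mathcal B$. We claim that $\al$ is a rational function of the content on the far boxes of at least one of these lines. If this fails on the column, some finite linear combination $\Lambda$ of values on the column annihilates the polynomials in $y$ of degree $\le4$ but not $\al(d)y^2$. Apply $\Lambda$ to \eqref{eq4.4} and use $(x+y)(xy-\om)=y(x^2-\om)+x(y^2-\om)$. We find that $\al(c)$ times a nonzero polynomial in $x$ is a polynomial. This proves the claim. Denote the rational function by $\al(x)$.

(b) Use \eqref{eq4.4} with five fixed boxes of the other line. It shows that on the far boxes of the chosen line $Q_c=Q(x_c,\cdot)$, where $Q(x,y)=\al(x)Q_1(x,y)+Q_2(x,y)$ with polynomials $Q_1,Q_2$. By \eqref{eq4.3},
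\begin{equation}\label{eq4.5}
Q(x,x)=C_1\al(x)^2x^3(x^2-\om).
\end{equation}
Comparing orders of poles, we see that in $\C^*$ the function $\al$ can only have simple poles, at $x^2=\om$.

(c) Let $d\in\mathcal B$ lie outside the chosen line. Then \eqref{eq4.4} is an identity in $x$. Put $x=x_d$ and use \eqref{eq4.3} and \eqref{eq4.5}. We obtain $(\al(d)-\al(x_d))^2=0$. In particular $\al$ is rational on both lines, and we may take the first row as the chosen one.

For $d$ outside the first row, \eqref{eq4.4} now gives $Q_d=\wt Q(x_d,\cdot)$, where $\wt Q$ is defined by
$$
Q(x,y)+\wt Q(y,x)=C_1\al(x)\al(y)\,xy(x+y)(xy-\om).
$$
The pairs of contents of incomparable boxes outside the first row are Zariski dense. So the same identity holds with $\wt Q$ in both places, and $\wt Q=Q$.

(d) It follows that $\ph(c)=\varrho_{\om/x_c}(m_c)$ is a rational function $\ph(x_c)$ outside finitely many boxes of the first row. This proves \eqref{eq4.1}. If $\al$ or $\ph$ had a pole at $0$ or $\infty$, then \eqref{eq2.6} would grow exponentially on the diagrams $(n)$ or on the hooks $(n_0,1^n)$ with $n_0$ fixed and large. For $\al$ this follows from \eqref{eq3.1}. So both functions are bounded at $0$ and $\infty$.

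If $\om=0$, they are Laurent polynomials, hence constants. If $\om<0$, then $\al$ has the stated form, and
$$
\ph(x)=\frac{Q(x,\om/x)}{C\om\,\Delta(x,\om/x)},\qquad \Delta(x,\om/x)=\frac{(\om-x^2)(\om-qx^2)(\om-x^2/q)}{x^3}.
$$
By (c), $Q(x,\om/x)=-Q(\om/x,x)$, so $\ph(x)=\ph(\om/x)$. This gives the formula for $\ph$. Finally, $Q(x,\om/x)$ and $Q(x,x)$ have the same residue at $x=\zeta$. By \eqref{eq4.5}, $\ph+\al^2$ has no double pole there, and this is the relation $\kappa^2=W(2\zeta)$.
\end{proof}

The Gaussian basis of \S\ref{sect1.2} has $b=0$ and $w=\ph$. So it satisfies \eqref{eq4.1} with $\om=0$.

\section{Koornwinder bases}\label{sect5}

\subsection{Known facts}

Rains \cite[\S\S5--7]{R} defines symmetric functions $\wt K_\la$ that depend rationally on $T,t_0,\dots,t_3$. For $T=t^N$ and arguments $z_1^{\pm1},\dots,z_N^{\pm1}$, the $\wt K_\la$ with at most $N$ rows become the Koornwinder polynomials $K_\la$. Put
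\begin{equation}\label{eq5.1}
\vartheta=\frac{t_0T}t,\qquad \om=\frac{t^2}{T^2t_0t_1t_2t_3},\qquad
\p(x)=\vartheta^{-1}(1-Tx)\prod_{r=1}^3(1-\vartheta t_rx).
\end{equation}
We use three facts.

$\bullet$ \emph{The binomial formula} \cite{Ok2}, \cite{R}:
$$
\wt K_\la=\sum_{\mu\subseteq\la}B_{\la\mu}(\om)\prod_{c\in\la/\mu}\p(x_c)\cdot\wt P^*_\mu.
$$
Here $B_{\la\la}=1$, and $B_{\la\mu}$ is a rational function of $\om$ that is regular for $\om<0$.

$\bullet$ \emph{The lifted interpolation functions} $\wt P^*_\mu$ satisfy (T) \cite[\S6]{R}. Let $I_\mu(\vartheta,\vartheta')$ be the element $P_\mu+{}$lower degree terms that vanishes under the specializations
$$
p_k\mapsto\sum_i\Big((\vartheta t^{1-i})^k(q^{k\nu_i}-1)+(\vartheta't^{i-1})^k(q^{-k\nu_i}-1)\Big),\qquad|\nu|<|\mu|.
$$
Up to a shift independent of $\mu$, the function $\wt P^*_\mu$ equals $I_\mu(\vartheta,\vartheta^{-1})$, whose coefficients are Laurent polynomials in $\vartheta$ \cite[\S\S3, 6]{R}.

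$\bullet$ \emph{The recurrence relation} \cite[\S4]{vD}, valid for all parameters by \cite{S2}. Normalize $K_\la$ to be $1$ at the point $z_j=t_0t^{N-j}$. Then
$$
\Big(\sum_j(z_j+z_j^{-1})-\const\Big)K_\la=\sum_{j=1}^N\sum_\pm Y_j^\pm\,(K_{\la\pm\eps_j}-K_\la),
$$
$$
Y^\pm_j=\vartheta^{-1}\frac{\prod_{r=0}^3(1-\hat t_rX_j^{\pm1})}{(1-X_j^{\pm2})(1-qX_j^{\pm2})}\prod_{k\ne j}v(X_j^{\pm1}X_k)\,v(X_j^{\pm1}/X_k).
$$
Here $\hat t_0^{\,2}=t_0t_1t_2t_3/q$, $\hat t_r=t_0t_r/\hat t_0$ for $r=1,2,3$, and $X_j=sx_j$ with $s=t^{N-1}\hat t_0$. Note that $qs^2\om=1$.

\subsection{Construction}

By homogeneity, the coefficient of $P_\nu$ in $I_\mu(\vartheta,\vartheta')$ is a homogeneous Laurent polynomial of degree $|\mu|-|\nu|$. When exactly one of $\vartheta,\vartheta'$ vanishes, the interpolation problem is that of Knop \cite{Kn} and Sahi \cite{S1}, which is uniquely solvable. So the coefficients are polynomials.

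For $\om<0$ and an arbitrary complex polynomial $\p(x)=\p_0+\dots+\p_4x^4$, define the \emph{Koornwinder basis}
\begin{equation}\label{eq5.2}
\Psi_\la(\om,\p)=\sum_{\mu\subseteq\la}B_{\la\mu}(\om)\prod_{c\in\la/\mu}\p(x_c)\cdot I_\mu(\om\p_4/t,\,\p_0)
\end{equation}
of $\Sym\otimes\C$. It depends polynomially on $\p$.

\begin{proposition}\label{prop5.1}
{\rm(i)} The basis \eqref{eq5.2} satisfies {\rm(T)}, {\rm(R)} and $\E(\Psi_\la\Psi_\mu)=0$ for $\la\ne\mu$. Its recurrence coefficients are given, for all $\la$, by \eqref{eq4.1} and \eqref{eq4.2} with
$$
W(x+\om/x)=\om\,\p(x)\p(\om/x),\qquad \kappa_0\pm\kappa_1\zeta=\mp\zeta\,\p(\pm\zeta).
$$

{\rm(ii)} All $W,\kappa_0,\kappa_1$ with $\deg W\le4$ and $(\kappa_0\pm\kappa_1\zeta)^2=W(\pm2\zeta)$ arise in this way.
\end{proposition}

\begin{proof}
(i) The claims are polynomial identities in $\p$. They are compatible with rescaling of $\p$, which corresponds to a grading automorphism of $\Sym$. So we may assume that $\p$ is generic with $\p_0\p_4=t/\om$, that is, of the form \eqref{eq5.1}. Then $\Psi_\la$ is a shift of $\wt K_\la$. Each identity is rational in $T$, so it suffices to check it for $T=t^N$ with $N$ large. There (R) and orthogonality are known.

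The rows below the $N$th contribute to $\psi_\la$ the factor $\pi(z)=(1-qTz/t)/(1-Tz)$, and
$$
\frac{1-\hat t_0sx}{\pi(\om/x)}=-\frac{tx}{qT\om}\Big(1-\frac{T\om}x\Big).
$$
For an addable box $c$ in row $j$, this identity and \eqref{eq2.1} give
$$
Y^+_j(\la)\,Y^-_j(\la+c)=\ph(x_c)\,\psi^c_\la(\om/x_c)\,\psi^c_\la(x_c).
$$
The left side equals $M_{\la+c,\la}M_{\la,\la+c}$, so this is the formula for $w$.

For $b$, compare $\sum_j(Y^+_j+Y^-_j)$ with $[\al,\psi_\la]$. By the residue theorem the latter is a linear combination of $1$ and $\psi_\la(\pm\zeta)$. Both expressions are invariant under permutations and inversions of the $X_j$. As functions of $X_1$, both are bounded at $0$ and $\infty$ and have only simple poles, at $X_1^2=q^{\pm1}$. At $x_1=\pm\zeta$, both have the polar part of
$$
-\frac{\om\,\p(x_1)}{(1-q)\,x_1(x_1^2-\om)}\prod_{k\ge2}\rho_{x_k}(x_1).
$$
Hence they differ by a constant, which we absorb into $\al$.

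(ii) Each linear factor of $W(x+\om/x)$ has the form $f(x)f(\om/x)$ with $f$ linear. This gives a polynomial $\p$ with the required $W$, and the values $\p(\pm\zeta)$ are right up to sign. Replace one factor $f$ by $(x/\zeta)f(\om/x)$, taking $f=1$ if $W$ is constant. This preserves $W$ and $\p(\zeta)$ and changes the sign of $\p(-\zeta)$. Together with $\p\mapsto-\p$, it adjusts both signs.
\end{proof}

\section{Rigidity and proofs of the main results}\label{sect6}

\subsection{Doubly local operators}

In this section we allow complex bases. Call a basis \emph{formally orthogonal} if it satisfies (T), (R) and $\E(\Phi_\la\Phi_\mu)=0$ for $\la\ne\mu$, with all $\E(\Phi_\la^2)\ne0$. The statements of \S\ref{sect2.2} about symmetry and locality hold for such bases.

\begin{lemma}\label{lem6.1}
For a formally orthogonal basis, let $X$ be a symmetric operator that commutes with $M$ and is both row-local and column-local. If $X$ annihilates $|\varnothing\rangle$ and $|(2)\rangle$, then $X=0$.
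\end{lemma}

\begin{proof}
(a) Suppose that $X_{\mu\la}\ne0$ and put $\nu=\la\cap\mu$. By locality, $\mu/\nu$ and $\la/\nu$ consist of addable boxes of $\nu$. Encode the boundary of $\nu$ by a word $\dots NNN\dots EEE\dots$ of north and east steps. The addable boxes are the factors $NE$. Mark those of $\mu/\nu$ with $+$ and those of $\la/\nu$ with $-$.

Let $a$ be marked with $+$. If it is followed by an unmarked $E$, put $a'=a^\to$. If it is preceded by an unmarked $N$, put $a'=a^\downarrow$. Since $X$ cannot add both $a$ and $a'$, the entry of $MX=XM$ from $\la$ to $\mu+a'$ reads
$$
V^+(\mu;a')\,X_{\mu\la}=X_{\mu+a',\la+a}\,V^+(\la;a).
$$
Thus a $+$ mark can be moved past an unmarked letter, and the entry changes by a positive factor. By symmetry, moving a $-$ mark changes the entry by a nonzero factor.

(b) Suppose that a nonzero entry has two $+$ marks, $a$ before $c$. Move $a$ and all earlier marks into the initial run of $N$'s, and move the other marks into the final run of $E$'s, leaving spaces between them. We can now move $a$ down and $c$ to the right in either order. Comparing the two orders gives $R(z)=R(z/(qt))$, where $z=x_a/x_c$ and $R(z)=\rho_1(z)/\rho_1(1/z)$. Infinitely many values of $z$ occur, and $R$ is a nonconstant rational function. This is impossible. So a nonzero entry has at most one $+$ mark and, by symmetry, at most one $-$ mark.

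(c) Consider an entry with one $+$ mark, and a factor $NE$ of the word of unmarked letters. Move the $-$ mark, if any, out of the way, and move the $+$ mark next to this factor. We obtain two adjacent addable boxes $a$ and $c$ of $\nu$. By (b), the entry of $MX=XM$ from $\la$ to $\nu+a+c$ has two terms on each side. Those on the left have the unmarked factor $NE$, and those on the right have $EN$ in its place. By (a), the two terms on each side are positive multiples of each other. Hence exchanging $NE$ and $EN$ does not affect whether the entry vanishes.

By such exchanges, every entry with a $+$ mark reduces to $X_{(1),\varnothing}$ or to an entry between $(2)$ and $(1,1)$. These vanish. So $X$ is diagonal. It commutes with $M$, so it is scalar, and therefore zero.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop6.2}
Let $\{\Phi_\la\}$ be formally orthogonal. Let $\{\Phi'_\la\}$ be formally orthogonal, or a shift of a Koornwinder basis. If their recurrence coefficients agree for all $\la$ with $\la_1$ large enough, then the bases are equivalent.
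\end{proposition}

A Koornwinder basis may have vanishing norms. Below we use the symmetry of its operators only in the form $(h_\mu/h_\nu)X_{\mu\la}=(h_\la/h_\nu)X_{\la\mu}$ with $\nu=\la\cap\mu$. These ratios are polynomials in $w$. So this relation, like locality, holds for all $\p$ by continuity.

\begin{proof}
Primes refer to the second basis, and $\delta$ denotes a primed quantity minus the unprimed one. Write $E=E_2$.

(a) \emph{$\delta E$ is scalar on the diagrams with a long first row.} Apply Lemma \ref{lem3.1} to the first row, with all $\ph_F=0$. For the functional $[\delta\al,\cdot\,]$ there are no common zeros, so $\delta\al=0$ outside finitely many boxes of the first row.

Next apply it to $\delta\ell_c$, where $c\ne(2,1)$ lies outside the first row, so that $|\mathcal F_c|\ge2$. By \eqref{eq3.6}, at all relevant poles $\delta n_c$ vanishes, or is a multiple of $K(x_c/q,\cdot)$ if $c$ is in the first column. In the latter case $\psi^c_\la/\rho_{x_a}$ vanishes at $x_c/q$. Hence $\delta\ell_c(\psi^c_\la/\rho_{x_a})=0$ for all addable $a\ne c$.

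By Proposition \ref{prop2.1}(iii) and symmetry, all off-diagonal entries of $\delta E$ vanish for large $\la_1$, except possibly the entry between $(n+1)$ and $(n,1)$. That entry involves the same value of $\ell_{(1,n+1)}$ as the entry between $(n+1,1)$ and $(n,2)$, so it vanishes too. Commutation with $M$ now shows that the diagonal of $\delta E$ is constant for large $\la_1$. Subtract this constant from $E'$.

(b) \emph{$M'=M$ and $E'=E$ everywhere.} Let $\mathcal V_n$ be the span of the $|\la\rangle$ with $\la_1=n$. Write $M=M^++M^0+M^-$ and $E=E^++E^0+E^-$ according to the change of $\la_1$. The operator $M^+$ is injective, since it takes $|\la\rangle$ to a nonzero multiple of $|\la+\eps_1\rangle$, and it commutes with $E^+$.

We first observe that for a diagonal operator $Y$ on $\mathcal V_n$,
\begin{equation}\label{eq6.1}
E^+YM^-=M^+YE^-\quad\text{implies}\quad Y=0.
\end{equation}
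Indeed, take $\la$ with $Y_{\la\la}\ne0$ and $\la_2$ maximal. The entry from $\la+\eps_1$ to $\la+\eps_1+\eps_2$ is nonzero on the left and zero on the right.

Suppose that $\delta M$ and $\delta E$ have no entries between diagrams with $\la_1>n$. We prove the same for $\la_1\ge n$. We have $\delta M^+=0$, and then $M^+E^+=E^+M^+$ gives $\delta E^+=0$ on $\mathcal V_n$. By symmetry, on $\mathcal V_{n+1}$ we have $\delta M^-=YM^-$ and $\delta E^-=YE^-$, where $Y$ is diagonal with entries $w'(\la;a)/w(\la;a)-1$, $a=(1,n+1)$. The block $\mathcal V_{n+1}\to\mathcal V_{n+1}$ of the commutation relation gives the hypothesis of \eqref{eq6.1}. So $Y=0$.

The block $\mathcal V_n\to\mathcal V_{n+1}$ gives $M^+\delta E^0=E^+\delta M^0$. Its entry from $\la$ to $\la+\eps_1+\eps_2$ shows that $\delta b(\la)=0$ when $\la_2=n$. This settles the case $n=0$. For $n>0$ it allows us to write $\delta M^0=M^+YM^-$ with $Y$ diagonal on $\mathcal V_{n-1}$, and then $\delta E^0=E^+YM^-$. The ratios of the norms now agree for $\la_1\ge n$, so $\delta E^0$ is symmetric. By \eqref{eq6.1}, $Y=0$. Descending induction on $n$ proves (b). In particular $h'_\la=h_\la$ for all $\la$.

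(c) \emph{$\delta E_k$ is a linear combination of $1,E_1,\dots,E_{k-1}$.} Let $k\ge3$ and assume this for smaller indices. Then $\delta E_k$ commutes with $E_1,\dots,E_{k-1}$. Since $P_{(k)}$ is a nonzero multiple of $e_k$ plus a polynomial in $e_1,\dots,e_{k-1}$, we have
$$
\delta G_k=\const\cdot\,\delta E_k+A^{-1}fA,\qquad\const\ne0,\quad\deg f<k.
$$
Apply this to $|\varnothing\rangle$ and use (T). We find that $f=f_1+f_2$, where $f_1$ is a combination of the $P_{(j)}$ and $f_2$ is a combination of the $e_j$, with $j<k$. The operator
$$
X=\const\cdot\,\delta E_k+A^{-1}f_2A=\delta G_k-A^{-1}f_1A
$$
is symmetric, row-local and column-local. After subtracting a combination of $1$ and $M$, it annihilates $|\varnothing\rangle$. It commutes with $E_1$ and $E_2$, so it also annihilates $|(2)\rangle$. By Lemma \ref{lem6.1} it is zero, which proves (c).

By (c), the linear map $\Phi'_\la\mapsto\Phi_\la$ fixes $1$ and turns multiplication by $e_k$ into multiplication by $e_k+\sum_{j<k}\const\cdot e_j$. So it is an automorphism of the algebra.
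\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $\{\Phi_\la\}$ be a tempered orthogonal basis. By Propositions \ref{prop4.1} and \ref{prop5.1}, for large $\la_1$ its recurrence coefficients agree with those of a shifted Gaussian or Koornwinder basis. The shift serves to match the constant in $\al$. By Proposition \ref{prop6.2} the two bases are equivalent. Hence \eqref{eq4.1} holds for all $\la$, and $w>0$ gives the positivity condition on $W$.

Conversely, let $(\om,W,\kappa)$ be a triple as in the theorem. Proposition \ref{prop5.1} gives, after a shift, a complex basis $\{\Psi_\la\}$ with real $b$ and positive $w$. Its norms are therefore positive. The complex conjugate basis has the same coefficients, so $\overline\Psi_\la=\chi\Psi_\la$ for an automorphism $\chi$, by Proposition \ref{prop6.2}. The map $\chi$ is unitriangular in the basis $\{P_\la\}$, and $\bar\chi=\chi^{-1}$. Hence $\chi^{1/2}=\exp(\frac12\log\chi)$ is a unitriangular automorphism, and the basis $\{\chi^{1/2}\Psi_\la\}$ is real. It satisfies (O), (T) and (R).

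Since $x_{i+1}/x_i\ge t^{-1}$, the numbers $\psi^c_\la(x_c)$ and $\psi_\la^c(\om/x_c)$ lie between two positive constants, and the numbers $\psi_\la(\pm\zeta)$ are bounded. Also $\ph$ is bounded on $(0,\infty)$. So \eqref{eq2.6} is $O(|\la|+1)$, which gives (G).

Finally, an equivalence preserves $w$ and changes $b$ by a constant. The ratios \eqref{eq2.9} determine $\om$, and then $w$ and $b$ determine $W$ and $\kappa$. Together with Proposition \ref{prop6.2}, this shows that the correspondence is a bijection. \qed

\subsection{Proof of Corollary \ref{cor1}}

In the orthonormal basis, $M$ has a bounded diagonal, and its off-diagonal entries are comparable to $\ph(x_c)^{1/2}$. If $\ph(0)>0$, then \eqref{eq2.6} is unbounded on diagrams with many corners of small content. This covers the Gaussian case and the case $\deg W=4$. If $\ph(0)=0$, then $\ph(x)=O(\min(x,x^{-1}))$. The sums of absolute values along the rows of the matrix are then bounded, so $M$ is bounded. The contents are dense in $(0,\infty)$, so $W\ge0$ on $\R$ and $\deg W\ne3$.

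Denote the parameters $\al,\beta,\gamma,\delta$ of \cite{O2} by $\mathsf a>0$, $\mathsf b<0$ and $\mathsf c=\bar{\mathsf d}\notin\R$. The $N$-variate big $q$-Jacobi polynomials used in \cite[\S3]{O2} are the degeneration of the binomial formula in which
$$
\om=\frac{\mathsf a\mathsf b}{q^2\mathsf c\mathsf d},\qquad
\p(x)=\mathsf c^{-1}(1-t^Nx)\Big(1-\frac{q\mathsf c}{\mathsf a}x\Big)\Big(1-\frac{q\mathsf c}{\mathsf b}x\Big).
$$
The big $q$-Jacobi symmetric functions are their limits as $N\to\infty$. So, up to a shift, they are the functions \eqref{eq5.2} with the factor $1-t^Nx$ omitted. The roots of $W$ are then $z^{-1}+\om z$ and its conjugate, where $z=q\mathsf c/\mathsf a$.

Every $\om<0$ and every pair of nonreal conjugate roots arise in this way: solve for $z$ and put $\mathsf c=\mathsf az/q$, $\mathsf b=\om|z|^2\mathsf a$. The choice of $\mathsf a$ adjusts the leading coefficient of $W$. The substitution $(\mathsf a,\mathsf b,\mathsf c,\mathsf d)\mapsto(-\mathsf b,-\mathsf a,-\mathsf c,-\mathsf d)$ changes the sign of $\kappa$. The remaining nonnegative $W$ of degree at most $2$ are limits of these. \qed

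\section{Concluding remarks}

\subsection{The measure at the top level}

For $\deg W=4$ we have proved that the functional $\E$ is positive definite. We have not proved that it is given by a probability measure, which is not automatic for functionals on polynomials in several variables. By Corollary \ref{cor1}, $p_1$ would be unbounded under such a measure, so the measure cannot live on a compact configuration space like those of \cite{O1}, \cite{O2}.

\subsection{The hypotheses}

We do not know whether (R) follows from (O) and (T). Condition (G) was used only to exclude poles at $0$ and $\infty$. It leaves out bases with exponentially growing coefficients, such as those of $q$-Meixner and Al-Salam--Carlitz type, constructed in \cite{CO} for $t=q$. Our proof also uses the irrationality of $\log q/\log t$. The classification for rational ratios different from $1$ remains open.

\end{document}
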